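\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\,d}
\newcommand{\proofpart}[1]{\par\smallskip\noindent\textbf{#1}\enspace\ignorespaces}
\title{Breakdown from all compactly supported data for the fractional Camassa--Holm equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study $m_t+um_x+2u_xm=0$ on $\R$ with $m=(1-\partial_x^2)^su$, the geodesic equation of the right-invariant $H^s$ metric. For $0<s<1$, we prove that every nonzero solution whose initial momentum or initial velocity has compact support breaks down in finite time. No size, sign or symmetry assumption is made. For compactly supported momentum the range of $s$ is sharp. We also extend McKean's breakdown theorem on the line to all $0<s\le1$: positive momentum anywhere to the left of negative momentum forces breakdown. For $s>1/2$ the singularity is wave breaking.
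\end{abstract}
\noindent\textbf{Keywords:} fractional Camassa--Holm equation; EPDiff equation; wave breaking; geodesic incompleteness.
\tableofcontents

\setlength{\parskip}{3pt plus 0.5pt}
\section{Introduction}
\subsection{The equation and previous results}
For $s>0$, consider
\begin{equation}
\left\{\begin{aligned}
&m_t+um_x+2u_xm=0,\qquad m=(1-\partial_x^2)^su, && t>0,\ x\in\R,\\
&m(0,x)=m_0(x), && x\in\R.
\end{aligned}\right.
\label{eq:main}
\end{equation}
This is the one-dimensional EPDiff equation of order $s$, which describes geodesics of the right-invariant $H^s$ metric on the diffeomorphism group of the line. The case $s=1$ is the Camassa--Holm (CH) equation \cite{CH}, and $s=0$ gives Burgers' equation. Throughout the paper,
\begin{equation}
m_0\in H^3(\R)\cap L^1(\R),\qquad u_0=(1-\partial_x^2)^{-s}m_0 .
\label{eq:data}
\end{equation}
This class contains all Schwartz data. We write $T^*$ for the lifespan of the solution
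\begin{equation}
m\in C([0,T^*);H^3)\cap C^1([0,T^*);H^2).
\label{eq:class}
\end{equation}

For CH, breakdown is decided by the signs of $m_0$. McKean \cite{M98,M04} proved that $T^*<\infty$ if and only if
\begin{equation}
m_0(a)>0>m_0(b)\qquad\text{for some }a<b.
\label{eq:mckean}
\end{equation}
See also Constantin \cite{C00} for the global existence half. Luo, Ye and Yin \cite{LYY} recently removed the integrability assumption on $m_0$, and Liu, Luo and Yin \cite{LLY} treated linear dispersion. Brandolese showed that a CH solution breaks if $u_0'(x_0)<-|u_0(x_0)|$ at one point \cite{B14}, or if the data are nonzero and decay faster than a peakon \cite{B12}. The relation $u_{xx}=u-m$ is central to all this work.

Much less is known for other orders. Bauer, Escher and Kolev \cite{BEK} proved local well-posedness for $s\ge1/2$ and global well-posedness for $s>3/2$. Integrable momentum of one sign gives a global solution when $s>1$ \cite{YY}. For the homogeneous operator $(-\partial_x^2)^{1/2}$, breakdown was proved in \cite{CC,BKP,PW} using identities for the Hilbert transform. Bauer, Preston and Valletta \cite[Section 7]{BPV} conjectured that in dimension $n$ some solutions break down at every order below $n/2+1$. Bauer, Habermann, Preston and Valletta \cite{BHPV} have now proved this for the homogeneous operators $(-\Delta)^s$ with $1\le s<n/2+1$, using radial data. They note that their comparison method fails for $s<1$, and that they know of no breakdown result for $(1-\Delta)^s$ at any noninteger order.

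\subsection{Main results}
We ask which data break down when $s<1$. For compactly supported data the answer is complete, and it differs from the answer for CH.

\begin{theorem}[Compactly supported data]\label{thm:compact}
Let $0<s<1$. Suppose that $m_0$ has compact support, or that
\begin{equation}
u_0(x)=o\bigl(|x|^{s-1}e^{-|x|}\bigr)\qquad(|x|\to\infty).
\label{eq:decay}
\end{equation}
Then
\begin{equation}
T^*=\infty\quad\Longleftrightarrow\quad u_0\equiv0.
\end{equation}
\end{theorem}

\begin{remark}
Condition \eqref{eq:decay} includes every $u_0\in C_c^\infty(\R)$. The assertion about compactly supported momentum fails for every $s\ge1$, since nonnegative momentum then gives a global solution \cite{C00,YY}.
\end{remark}

Theorem~\ref{thm:compact} follows from two criteria, which hold for all data \eqref{eq:data}.

\begin{theorem}[McKean's condition]\label{thm:sign}
Let $0<s\le1$. If \eqref{eq:mckean} holds, then $T^*<\infty$.
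\end{theorem}

\begin{theorem}[The edge of the support]\label{thm:edge}
Let $0<s<1$. If $\{m_0>0\}$ is nonempty and bounded above, or if $\{m_0<0\}$ is nonempty and bounded below, then $T^*<\infty$. When $m_0\ge0$ and $\xi_1=\sup\{m_0>0\}$ is finite,
\begin{equation}
T^*\le\frac1{(1-s)\,|u_0'(\xi_1)|}.
\label{eq:edgetime}
\end{equation}
\end{theorem}

\begin{remark}
In all three theorems, $\norm{m(t)}_{H^3}\to\infty$ as $t\uparrow T^*<\infty$. If $s>1/2$, the singularity is wave breaking:
\begin{equation}
\sup_{t<T^*}\norm{u(t)}_\infty<\infty,\qquad \liminf_{t\uparrow T^*}\inf_xu_x(t,x)=-\infty.
\label{eq:breaking}
\end{equation}
\end{remark}

\begin{remark}
For $s<1$, the only nonzero data not covered are those for which $\{m_0<0\}$ lies to the left of $\{m_0>0\}$ and each of these sets is empty or unbounded. We do not decide whether any of them is global. The range $1<s<3/2$ is not treated.
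\end{remark}

\subsection{Motivation and strategy}
The Green function of $(1-\partial_x^2)^s$ is a positive mixture of the kernels $e^{-\kappa|x|}$, $\kappa\ge1$. For fixed $m$, equation \eqref{eq:main} is linear in the kernel. We therefore look for functionals of $m$ that increase for every $\kappa\ge1$ simultaneously. They are built from the auxiliary function
\begin{equation}
v=(1-\partial_x^2)^{-1}m,
\label{eq:v}
\end{equation}
which equals the velocity only when $s=1$.

The first functional is the maximum of $v_x^2-v^2$ over the set where $v_x<-|v|$. It obeys a Riccati inequality, which extends Brandolese's criterion to $s<1$. As in the CH arguments of \cite{BC,LLY,LYY}, we apply the criterion at every time. A global solution must then satisfy $v_x\ge-|v|$, and this orders the signs of $v$.

The second functional is
\begin{equation}
\Phi(t)=\int_\R e^{-x}\,\sup_{y\le x}\int_{-\infty}^ye^zm(t,z)\dd z\dd x .
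\label{eq:Phi}
\end{equation}
We differentiate it using Riesz's rising sun decomposition \cite{R}. It is nondecreasing along every solution and bounded along global ones. The integral of $\sqrt{|m|}$ over a transported interval is conserved, a fact also used in \cite{LYY}. Under \eqref{eq:mckean}, this invariant makes the sum of $\Phi$ and its mirror image grow linearly, which proves Theorem~\ref{thm:sign}.

The strict inequality $s<1$ is used only at the edge of the support. The derivative of the Green function is then singular, and the compression of the edge by the momentum behind it satisfies a second Riccati inequality.

\noindent\textbf{Section 2} contains the kernel estimates, the local theory, the pointwise criterion and its consequences for global solutions.

\noindent\textbf{Section 3} establishes the monotonicity of $\Phi$ and proves Theorem~\ref{thm:sign}.

\noindent\textbf{Section 4} proves Theorems~\ref{thm:edge} and~\ref{thm:compact}.

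\section{Preliminaries}
From now on $0<s\le1$. We write $f^\pm=\max(\pm f,0)$ and $N=\norm{m_0}_{L^1}$. The constant $C$ may change from line to line.

\subsection{The Green function}
Let $G$ be the kernel for which $u=G*m$. Define a positive measure on $[1,\infty)$ by
\[
d\sigma(\kappa)=\frac{\sin\pi s}{\pi}(\kappa^2-1)^{-s}\dd\kappa\quad(s<1),\qquad \sigma=\tfrac12\delta_1\quad(s=1).
\]

\begin{lemma}[Kernel estimates]\label{lem:kernel}
We have
\begin{equation}
G(x)=\int e^{-\kappa|x|}\dd\sigma(\kappa),\qquad\int\frac{d\sigma(\kappa)}{\kappa}=\frac12,\qquad
G(x)\sim\frac{x^{s-1}e^{-x}}{2^s\Gamma(s)}\quad(x\to\infty).
\label{eq:G}
\end{equation}
If $s<1$, the functions $g=-G'$ and $h=G''$ are positive and decreasing on $(0,\infty)$, the quotient $h/g$ is nonincreasing, and
\begin{equation}
G(z)\le g(z),\qquad \frac{2-2s}{z}\le\frac{h(z)}{g(z)}\le\frac{2-2s}{z}+1\qquad(z>0).
\label{eq:gh}
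\end{equation}
\end{lemma}
\begin{proof}
In the classical formula $\lambda^{-s}=\frac{\sin\pi s}{\pi}\int_0^\infty\tau^{-s}(\tau+\lambda)^{-1}d\tau$, take $\lambda=1+k^2$ and $\tau=\kappa^2-1$. This gives
\[
(1+k^2)^{-s}=\int\frac{2\kappa}{\kappa^2+k^2}\dd\sigma(\kappa),
\]
which is also true for $s=1$. Fourier inversion, evaluation at $k=0$, and the substitution $\kappa=1+\tau/x$ give the three parts of \eqref{eq:G}.

Next, $g=\int\kappa e^{-\kappa z}d\sigma\ge G$ and $h=\int\kappa^2e^{-\kappa z}d\sigma$. By Cauchy--Schwarz, $g$ is log-convex, so $h/g$ is nonincreasing. The substitution $\kappa=(1+\tau^2/z^2)^{1/2}$ yields
\[
g(z)=\frac{\sin\pi s}{\pi}z^{2s-2}B(z),\qquad B(z)=\int_0^\infty e^{-\sqrt{z^2+\tau^2}}\tau^{1-2s}\dd\tau .
\]
Since $0\le-B'\le B$, the bounds on $h/g$ follow.
\end{proof}

\subsection{Local solutions and the flow}
A solution in the class \eqref{eq:class} has $m,u\in C([0,T^*);C_b^2)$. Its flow, defined by $q_t=u(t,q)$ and $q(0,\xi)=\xi$, consists of increasing diffeomorphisms. On compact time intervals, $q-\xi$, $q_\xi$ and $1/q_\xi$ are bounded. Since $q_{\xi t}=u_x(t,q)q_\xi$, equation \eqref{eq:main} gives
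\begin{equation}
m(t,q(t,\xi))\,q_\xi(t,\xi)^2=m_0(\xi).
\label{eq:transport}
\end{equation}
Thus the sign of $m$ is transported, $\norm{m(t)}_{L^1}$ is locally bounded, and for every label interval $I$,
\begin{equation}
\int_{q(t,I)}\sqrt{|m|}\dd x=\int_I\sqrt{|m_0|}\dd\xi .
\label{eq:casimir}
\end{equation}
Writing $m\,dx=m_0q_\xi^{-1}d\xi$, we also obtain
\begin{equation}
\frac d{dt}\int_{q(t,I)}\phi\,m\dd x=\int_{q(t,I)}(\phi_t+u\phi_x-u_x\phi)\,m\dd x
\label{eq:weighted}
\end{equation}
for weights $\phi$ that permit differentiation under the integral. The reflection
\begin{equation}
\widetilde m(t,x)=-m(t,-x)
\label{eq:reflect}
\end{equation}
maps solutions to solutions. A tilde will denote a quantity associated with $\widetilde m$.

\begin{lemma}[Local solutions]\label{lem:local}
For $m_0\in H^3$ there is a unique maximal solution \eqref{eq:class}. If $T^*<\infty$, then $\norm{m(t)}_{H^3}\to\infty$, and \eqref{eq:breaking} holds when $s>1/2$.
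\end{lemma}
\begin{proof}
For $s\ge1/2$, local well-posedness is in \cite{BEK}. The energy method for symmetric hyperbolic systems \cite[Chapter 2]{Ma} applies for all $s$, and we record the one estimate that is specific to \eqref{eq:main}. The operator $K=\partial_x(1-\partial_x^2)^{-s}$ is skew-adjoint and has a Lipschitz symbol. Hence
\[
\Bigl|\int mf\,Kf\dd x\Bigr|=\frac12\bigl|\langle f,[m,K]f\rangle\bigr|\le C\norm{\widehat{m_x}}_{L^1}\norm f_2^2\le C\norm m_{H^2}\norm f_2^2 .
\]
With $f=\partial_x^3m$, this controls the term containing $\partial_x^4u$. The other terms need only $\norm u_{H^3}\le\norm m_{H^3}$, so $\frac d{dt}\norm m_{H^3}\le C\norm m_{H^3}^2$. Taking for $f$ the difference of two solutions gives the $L^2$ estimate for uniqueness.

If $s>1/2$, then $G'\in L^1$, and the Moser inequalities give $\frac d{dt}\norm m_{H^3}\le C\norm m_\infty\norm m_{H^3}$. By \eqref{eq:transport}, a lower bound on $u_x$ bounds $\norm m_\infty$ on finite time intervals. The conserved energy $\int um\,dx=\norm u_{H^s}^2$ bounds $\norm u_\infty$. This proves \eqref{eq:breaking}.
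\end{proof}

We use the following observation three times; compare \cite{CE}. If $S\ge f$ near $t_0$, $S(t_0)=f(t_0)$, and both functions are differentiable at $t_0$, then $S'(t_0)=f'(t_0)$. Thus a locally Lipschitz supremum may be differentiated, at almost every time, by freezing a maximizer.

\subsection{One-sided momentum integrals}
For $\kappa\ge1$, set
\begin{equation}
L_\kappa(x)=\int_{-\infty}^xe^{-\kappa(x-y)}m(y)\dd y,\qquad R_\kappa(x)=\int_x^\infty e^{-\kappa(y-x)}m(y)\dd y,
\end{equation}
and $V_\kappa=L_\kappa+R_\kappa$. We omit the time variable, and primes on functions of $x$ denote spatial derivatives. These functions vanish at infinity and satisfy
\begin{gather}
m=L_\kappa'+\kappa L_\kappa=\kappa R_\kappa-R_\kappa',\label{eq:LR}\\
V_\kappa'=\kappa(R_\kappa-L_\kappa),\qquad V_\kappa''=\kappa^2V_\kappa-2\kappa m,\qquad u=\int V_\kappa\dd\sigma(\kappa).\label{eq:V}
\end{gather}
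The last integral may be differentiated twice, because $\norm{\partial_x^jV_\kappa}_\infty\le2\kappa^{-1}\norm{\partial_x^jm}_\infty$ for $j\le2$. For $\kappa=1$ we have $L_1=v-v_x$ and $R_1=v+v_x$. We put
\begin{equation}
\alpha=e^xL_1=\int_{-\infty}^xe^ym\dd y,\qquad \beta=e^{-x}R_1=\int_x^\infty e^{-y}m\dd y .
\end{equation}

\begin{lemma}[The momentum of a half-line]\label{lem:tail}
The integral $\int_\R m\,dx$ is conserved, and
\begin{equation}
M(t,x):=\int_x^\infty m(t,y)\dd y\le N\qquad(0\le t<T^*,\ x\in\R).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:LR} and \eqref{eq:V}, $V_\kappa'm=\kappa(L_\kappa R_\kappa)'$. Formula \eqref{eq:weighted} with $\phi=1$ therefore gives the conservation law and
\[
M_t+uM_x=\int\kappa L_\kappa R_\kappa\dd\sigma(\kappa).
\]
The function $S(t)=\sup_xM(t,x)$ is locally Lipschitz, and $S(0)\le N$. The limits of $M$ at $\pm\infty$ are at most $N$. So if $S(t)>N$, the supremum is attained at some $X$. Integration by parts shows that
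\begin{align*}
L_\kappa(X)&=\kappa\int_0^\infty e^{-\kappa z}\bigl(M(X-z)-M(X)\bigr)\dd z\le0,\\
R_\kappa(X)&=\kappa\int_0^\infty e^{-\kappa z}\bigl(M(X)-M(X+z)\bigr)\dd z\ge0 .
\end{align*}
Hence $S'\le0$ almost everywhere on $\{S>N\}$, and this set is empty.
\end{proof}

\subsection{A pointwise criterion}
For $s=1$ the next lemma is due to Brandolese \cite{B14}, with a better constant. In that case $\alpha$ and $\beta$ are monotone along every characteristic \cite{M98}. For $s<1$ their derivatives contain a cross term of either sign, so the point must be chosen afresh at each time.

\begin{lemma}[A single-point criterion]\label{lem:point}
Let $v_0=(1-\partial_x^2)^{-1}m_0$. If $v_0'(x_0)<-|v_0(x_0)|$ for some $x_0$, then
\begin{equation}
T^*\le\frac{6}{\sqrt{v_0'(x_0)^2-v_0(x_0)^2}} .
\label{eq:pointtime}
\end{equation}
\end{lemma}
\begin{proof}
Let $\Pi(t)=\max_xL_1^+R_1^-=\max_x\alpha^+\beta^-$. This function is locally Lipschitz, and $\Pi(0)\ge v_0'(x_0)^2-v_0(x_0)^2>0$. Fix a time with $\Pi>0$ and a maximum point $X$. Then $\alpha(X)>0>\beta(X)$.

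\proofpart{Step 1. Signs at the maximum point.}
We claim that $\alpha\le\alpha(X)$ on $(-\infty,X]$. Otherwise, since $\alpha(-\infty)=0$, its maximum over this half-line is attained at some $y<X$ with $\alpha(y)>\alpha(X)$. Then
\[
\beta(y)-\beta(X)=\int_y^Xe^{-2z}\alpha'\dd z=e^{-2X}\bigl(\alpha(X)-\alpha(y)\bigr)+2\int_y^Xe^{-2z}\bigl(\alpha(z)-\alpha(y)\bigr)\dd z<0,
\]
which contradicts the choice of $X$. For $\kappa>1$ the claim gives
\[
e^{\kappa X}L_\kappa(X)=(\kappa-1)\int_{-\infty}^Xe^{(\kappa-1)y}\bigl(\alpha(X)-\alpha(y)\bigr)\dd y\ge0 .
\]
Since $\widetilde L_\kappa(x)=-R_\kappa(-x)$, the same argument applies to $R_\kappa$. Thus
\begin{equation}
L_\kappa(X)\ge0\ge R_\kappa(X)\qquad\text{for all }\kappa\ge1.
\label{eq:signs}
\end{equation}

\proofpart{Step 2. The Riccati inequality.}
By \eqref{eq:weighted}, the derivative of $\alpha$ along the characteristic through $X$ is $e^X\int A_\kappa\,d\sigma(\kappa)$, where
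\[
A_\kappa=\int_{-\infty}^Xe^{y-X}\bigl[(\kappa+1)L_\kappa-(\kappa-1)R_\kappa\bigr]m\dd y .
\]
For $y\le X$, write $R_\kappa(y)=Z(y)+e^{\kappa(y-X)}R_\kappa(X)$. Then $Z(X)=0$ and $m=\kappa Z-Z'$. Together with \eqref{eq:LR}, this gives
\[
\bigl[(\kappa+1)L_\kappa-(\kappa-1)Z\bigr]m=\Bigl[\tfrac12(L_\kappa^2-Z^2)-\kappa L_\kappa Z\Bigr]'+\kappa(L_\kappa^2+Z^2).
\]
Integrating by parts,
\begin{align*}
A_\kappa={}&-(\kappa-1)R_\kappa(X)L_{\kappa+1}(X)+\tfrac12L_\kappa(X)^2\\
&+\int_{-\infty}^Xe^{y-X}\Bigl[(\kappa-\tfrac12)L_\kappa^2+\kappa L_\kappa Z+(\kappa+\tfrac12)Z^2\Bigr]\dd y .
\end{align*}
The first term is nonnegative by \eqref{eq:signs}. Minimizing in $Z$, the bracket is at least $\frac{3\kappa^2-1}{4\kappa+2}L_\kappa^2\ge\frac\kappa3L_\kappa^2$. Moreover, \eqref{eq:LR} gives
\[
L_1(X)=L_\kappa(X)+(\kappa-1)\int_{-\infty}^Xe^{y-X}L_\kappa\dd y .
\]
By Cauchy--Schwarz, $L_1(X)^2\le\bigl(2+3(\kappa-1)^2/\kappa\bigr)A_\kappa\le3\kappa A_\kappa$. Using \eqref{eq:G}, we find that $\log\alpha$ increases along the characteristic at rate at least $L_1(X)/6$. By reflection, $\log|\beta|$ increases at rate at least $|R_1(X)|/6$. Therefore
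\[
\Pi'\ge\tfrac16\bigl(L_1(X)+|R_1(X)|\bigr)\Pi\ge\tfrac13\Pi^{3/2}
\]
almost everywhere on $\{\Pi>0\}$. Integration proves \eqref{eq:pointtime}.
\end{proof}

\subsection{Restrictions on global solutions}
Let $\alpha^\sharp(x)=\sup_{y\le x}\alpha(y)$, so that $\Phi=\int e^{-x}\alpha^\sharp dx$. Since $0\le\alpha^\sharp(x)\le\int_{-\infty}^xe^ym^+dy$, every solution satisfies
\begin{equation}
0\le\Phi(t)\le\int_\R m^+(t,x)\dd x .
\label{eq:Phimass}
\end{equation}

\begin{lemma}[Bounds for global solutions]\label{lem:global}
Suppose that $T^*=\infty$. At each time, $v(x)\ge0$ implies $v\ge0$ on $[x,\infty)$. Moreover,
\begin{equation}
\alpha^\sharp\le2e^xv^+,\qquad v\le N,\qquad \Phi\le2N .
\label{eq:global}
\end{equation}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:point} can be started from any time, so $v_x\ge-|v|$ everywhere. Where $v<0$ we have $(e^{-x}v)'\ge0$, so negativity of $v$ propagates to the left. This is the first assertion. Where $v>0$ we have $(e^xv)'\ge0$. Hence $e^xv^+$ is nondecreasing on $\R$. As $\alpha=e^x(v-v_x)\le2e^xv^+$, the bound on $\alpha^\sharp$ follows.

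By Lemma~\ref{lem:tail},
\[
\int_x^\infty v\dd y=\frac12\int_\R e^{-|x-y|}M(y)\dd y\le N .
\]
The set $\{v>0\}$ is empty, a right half-line or $\R$, so $\int v^+dx\le N$ and $\Phi\le2N$. Finally, $v^+(y)\ge e^{x-y}v^+(x)$ for $y\ge x$. Integrating in $y$ gives $v^+(x)\le N$.
\end{proof}

\section{The momentum sign condition}
Define
\begin{equation}
D=e^{-x}(\alpha^\sharp-\alpha)\ge0 .
\end{equation}
We have $D\le\int_{-\infty}^xe^{y-x}m^-dy$ and $0\le(\alpha^\sharp)'\le e^xm^+$. Thus $D$ is integrable, is Lipschitz, and vanishes at infinity. Let $(\ell,r)$ be a component of $\{D>0\}$; either endpoint may be infinite. On this component $\alpha^\sharp=\alpha(\ell)$, with the convention $\alpha(-\infty)=0$. Consequently,
\begin{equation}
m\ge-(D'+D)\quad\text{a.e. on }\R,\qquad m=-(D'+D)\quad\text{on }\{D>0\}.
\label{eq:mD}
\end{equation}
For $x\in(\ell,r)$, set $\zeta(x)=e^{x-r}\in[0,1)$. Finally, let
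\begin{equation}
E(t)=\int_{\{D>0\}}\zeta D^2\dd x .
\end{equation}

\subsection{Monotonicity of the running maximum}
\begin{lemma}[Monotonicity]\label{lem:mono}
The function $\Phi$ is locally Lipschitz on $[0,T^*)$, and $\Phi'\ge\frac38E$ almost everywhere.
\end{lemma}
\begin{proof}
Since $\Phi=\int D\,dx+\int m\,dx$ and the last integral is conserved, it suffices to study $\int D\,dx$.

\proofpart{Step 1. The derivative.}
Fix $t_0$. Transport the components of $\{D(t_0)>0\}$ by the flow, and call the resulting intervals $(\ell_j(t),r_j(t))$. Put
\begin{align*}
f_{t_0}(t)&=\sum_j\int_{\ell_j(t)}^{r_j(t)}e^{-x}\bigl[\alpha(t,\ell_j(t))-\alpha(t,x)\bigr]\dd x\\
&=-\sum_j\int_{\ell_j(t)}^{r_j(t)}\bigl(1-e^{x-r_j(t)}\bigr)m(t,x)\dd x .
\end{align*}
The first expression shows that $f_{t_0}(t)\le\int D(t)\,dx$, with equality at $t_0$. The second can be differentiated termwise by \eqref{eq:weighted}. Indeed, on $[0,\tau]$ with $\tau<T^*$, the differentiated integrands are bounded in the label variable by $C|m_0|$, independently of $t_0$. Thus $\int D\,dx=\sup_{t_0}f_{t_0}$ is locally Lipschitz, and $\Phi'(t_0)=f_{t_0}'(t_0)$ for almost every $t_0$.

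At $t=t_0$, the term produced by the motion of a finite $r_j$ in the weight is a multiple of $\int_{\ell_j}^{r_j}e^xm\,dx=\alpha(r_j)-\alpha(\ell_j)=0$. On each component, $w=\zeta u+(1-\zeta)u_x$ satisfies $w'-w=(1-\zeta)(u_{xx}-u_x)$, and $D$ vanishes at both ends. Hence \eqref{eq:weighted} and \eqref{eq:mD} give
\begin{equation}
\Phi'=\int_{\{D>0\}}wm\dd x=\int_{\{D>0\}}(1-\zeta)D\,(u_{xx}-u_x)\dd x .
\label{eq:Phiprime}
\end{equation}

\proofpart{Step 2. The contribution of one exponential kernel.}
By \eqref{eq:V},
\[
V_\kappa''-V_\kappa'=\kappa(\kappa+1)L_\kappa+\kappa(\kappa-1)R_\kappa-2\kappa m .
\]
The coefficients of $L_\kappa$ and $R_\kappa$ are nonnegative because $\kappa\ge1$. The inequality in \eqref{eq:mD} and an integration by parts give
\begin{align*}
L_\kappa(x)&\ge-D(x)+(\kappa-1)\int_{-\infty}^xe^{-\kappa(x-y)}D(y)\dd y,\\
R_\kappa(x)&\ge D(x)-(\kappa+1)\int_x^\infty e^{-\kappa(y-x)}D(y)\dd y .
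\end{align*}
On $\{D>0\}$ we also have $-2\kappa m=2\kappa(D'+D)$. The multiples of $D(x)$ cancel, leaving
\[
V_\kappa''-V_\kappa'\ge2\kappa D'+\kappa(\kappa^2-1)\int_\R\operatorname{sgn}(x-y)e^{-\kappa|x-y|}D(y)\dd y .
\]
Multiply by $(1-\zeta)D$ and integrate. Using $\zeta'=\zeta$ in the first term and symmetrizing the second, we obtain
\begin{multline}
\int(1-\zeta)D\,(V_\kappa''-V_\kappa')\dd x\\
\ge\kappa E-\kappa(\kappa^2-1)\iint_{y<x}e^{-\kappa(x-y)}\bigl(\zeta(x)-\zeta(y)\bigr)D(x)D(y)\dd y\dd x,
\label{eq:onekappa}
\end{multline}
where all variables range over $\{D>0\}$.

The right endpoint of the component containing $x$ is nondecreasing in $x$. Thus $\zeta(x)\le e^{x-y}\zeta(y)$ for $y<x$, which implies
\[
\zeta(x)-\zeta(y)\le2\sinh\Bigl(\frac{x-y}2\Bigr)\sqrt{\zeta(x)\zeta(y)} .
\]
Since $\int_0^\infty2e^{-\kappa z}\sinh(z/2)\,dz=(\kappa^2-\frac14)^{-1}$, Young's inequality bounds the double integral by $E/(\kappa^2-\frac14)$. The right side of \eqref{eq:onekappa} is therefore at least
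\[
\kappa\Bigl(1-\frac{\kappa^2-1}{\kappa^2-1/4}\Bigr)E=\frac{3\kappa}{4\kappa^2-1}E\ge\frac{3}{4\kappa}E .
\]
Integrating against $\sigma$ and using \eqref{eq:G} and \eqref{eq:Phiprime} proves the lemma.
\end{proof}

\subsection{Intervals of negative momentum}
\begin{lemma}[A lower bound for $E$]\label{lem:lower}
Suppose that $T^*=\infty$. If, at some time, $m<0$ on $[c,d]$ and $v(c)\ge0$, then at that time
\begin{equation}
\Bigl(\int_c^d\sqrt{|m|}\dd x\Bigr)^8\le CN^2E,
\label{eq:lower}
\end{equation}
where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
The function $\alpha$ is strictly decreasing near $[c,d]$, so $[c,d]$ lies in one component $(\ell,r)$ of $\{D>0\}$. On $(c,r)$,
\[
(e^{-x}v)'=-e^{-2x}\alpha=e^{-x}D-e^{-2x}\alpha^\sharp(c).
\]
Integration and \eqref{eq:global} give
\[
\int_c^re^{-x}D\dd x\le Ne^{-r}-e^{-c}v(c)+\tfrac12e^{-2c}\alpha^\sharp(c)\le Ne^{-r}.
\]
In particular $r$ is finite, and $\int_c^re^{r-x}D\,dx\le N$.

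Let $\psi(z)=z^{7/8}(1+z)$, and write $z=d-x$. On $[c,d]$ we have $|m|=D'+D$. Since $\psi(0)=0$, integration by parts gives
\[
\int_c^d|m|\,\psi(z)\dd x\le\int_c^dD\,(\psi+\psi')(z)\dd x .
\]
Now factor $D=(e^{r-x}D)^{1/2}(\zeta D^2)^{1/4}\zeta^{1/4}$ and note that $\zeta\le e^{-z}$. H\"older's inequality yields
\[
\int_c^d|m|\,\psi(z)\dd x\le N^{1/2}E^{1/4}\Bigl(\int_0^\infty(\psi+\psi')^4e^{-z}\dd z\Bigr)^{1/4}=CN^{1/2}E^{1/4}.
\]
Because $1/\psi\in L^1(0,\infty)$, Cauchy--Schwarz gives \eqref{eq:lower}.
\end{proof}

\subsection{Breakdown under McKean's condition}
\begin{proof}[Proof of Theorem~\ref{thm:sign}]
Suppose that \eqref{eq:mckean} holds and $T^*=\infty$. Choose compact intervals $I_+$ and $I_-$ of positive length, with $I_+$ to the left of $I_-$, such that $\pm m_0>0$ on $I_\pm$.

Fix $t$, and let $c$ be the left endpoint of $q(t,I_-)$. If $v(t,c)\ge0$, Lemma~\ref{lem:lower} applies to $q(t,I_-)$. Otherwise $v<0$ on $q(t,I_+)$ by Lemma~\ref{lem:global}. Since $\widetilde v(x)=-v(-x)$, Lemma~\ref{lem:lower} then applies to the reflected solution on $-q(t,I_+)$. By \eqref{eq:casimir}, in both cases
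\[
E(t)+\widetilde E(t)\ge\delta,\qquad \delta=\frac1{CN^2}\min_\pm\Bigl(\int_{I_\pm}\sqrt{|m_0|}\dd\xi\Bigr)^8>0 .
\]
Lemmas~\ref{lem:global} and~\ref{lem:mono} now give
\[
4N\ge\Phi(t)+\widetilde\Phi(t)\ge\tfrac38\delta t\qquad\text{for all }t\ge0,
\]
which is impossible.
\end{proof}

\section{Breakdown from compactly supported data}
In this section $0<s<1$.

\subsection{Compression at the edge of the support}
\begin{proof}[Proof of Theorem~\ref{thm:edge}]
By reflection, we may assume that $\xi_1=\sup\{m_0>0\}$ is finite. By Theorem~\ref{thm:sign}, we may also assume that \eqref{eq:mckean} fails. Then $\{m<0\}$ lies to the left of $\{m>0\}$ at all times, and $m$ vanishes to the right of $X(t)=q(t,\xi_1)$. Define
\begin{equation}
P(t)=\int m^+\dd x,\qquad J(t)=\int_{-\infty}^{X}g(X-x)\,m^+(x)\dd x .
\end{equation}
Both are positive. We shall prove that
\begin{equation}
J'\ge(1-s)J^2+4\frac{P'}{P}J\qquad(0\le t<T^*).
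\label{eq:riccati}
\end{equation}

Write $z=X-x$. As $z\downarrow0$, we have $m=O(z^2)$ because $m\in C_b^2$, while $g+zh=O(z^{2s-2})$. Hence $g(z)m^+$ and $h(z)m^+$ are integrable, locally uniformly in time, and \eqref{eq:weighted} gives
\begin{equation}
J'=\int\Bigl[h(z)\bigl(u(x)-u(X)\bigr)-g(z)u_x(x)\Bigr]m^+(x)\dd x .
\label{eq:Jprime}
\end{equation}
Split $u=U-W$, where $U=G*m^+$ and $W=G*m^-$. Both belong to $C_b^1$, since $m^\pm$ are bounded and Lipschitz.

\proofpart{Step 1. The contribution of the positive momentum.}
Let $\mu(z)=m^+(X-z)$. After symmetrization, the contribution of $U$ to \eqref{eq:Jprime} is $\iint_{0<z<y}Q(z,y)\mu(z)\mu(y)\,dz\,dy$, where
\begin{align*}
Q(z,y)={}&h(z)\bigl[G(y-z)-G(y)\bigr]+h(y)\bigl[G(y-z)-G(z)\bigr]\\
&+\bigl[g(z)-g(y)\bigr]g(y-z).
\end{align*}
The first two terms are absolutely integrable against $\mu(z)\mu(y)$, because $G\in L^1$. For the third, one symmetrizes for each kernel $e^{-\kappa|x|}$ and then integrates the resulting nonnegative expression against $\sigma$. This also covers $s\le1/2$, where $g$ is not locally integrable.

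Since $G$ and $g$ decrease, the last two terms of $Q$ have sum at least
\[
-h(y)\bigl[G(z)-G(y)\bigr]+\bigl[g(z)-g(y)\bigr]g(y)=\int_z^y\bigl[h(\tau)g(y)-h(y)g(\tau)\bigr]\dd\tau .
\]
This is nonnegative because $h/g$ is nonincreasing. By \eqref{eq:gh}, the first term is at least $zh(z)g(y)\ge(2-2s)g(z)g(y)$. Thus $U$ contributes at least $(1-s)J^2$.

\proofpart{Step 2. The contribution of the negative momentum.}
To the right of $\{m<0\}$, the function
\[
\omega(x)=-W'(x)=\int g(x-y)m^-(y)\dd y
\]
is nonnegative and nonincreasing. There $W\le\omega$ by \eqref{eq:gh}, so
\[
0\le W(x)-W(X)\le\min(z,1)\,\omega(x)\qquad\text{on }\{m>0\}.
\]
Also $\min(z,1)h(z)\le3g(z)$. The contribution of $-W$ to \eqref{eq:Jprime} is therefore at least
\[
-4\int g(X-x)\,\omega(x)\,m^+(x)\dd x\ge-\frac{4J}{P}\int\omega\,m^+\dd x .
\]
The last step is Chebyshev's integral inequality for the measure $m^+dx$, since $g(X-x)$ increases in $x$ and $\omega$ does not. By skew-adjointness of $K$, $\int U'm^+dx=0$. Hence \eqref{eq:weighted} gives $P'=-\int u_xm^+dx=-\int\omega\,m^+dx$. This proves \eqref{eq:riccati}.

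If $m_0\ge0$, then $P'=0$ and $J(0)=-u_0'(\xi_1)$. Integrating \eqref{eq:riccati} gives \eqref{eq:edgetime}.

\proofpart{Step 3. A lower bound for the positive momentum.}
In the general case, suppose that $T^*=\infty$. We claim that $\Phi(t_0)>0$ for some $t_0$. Otherwise $\alpha\le0$ at all times, and
\[
e^{-x}v(t,x)=\int_x^\infty e^{-2y}\alpha(t,y)\dd y\le0 .
\]
Take a compact interval $I_+$ of positive length on which $m_0>0$. Lemma~\ref{lem:lower} applies to the reflected solution on $-q(t,I_+)$ for every $t$. By \eqref{eq:casimir} and Lemma~\ref{lem:mono}, $\widetilde\Phi$ grows at least linearly. This contradicts \eqref{eq:global} and proves the claim.

By \eqref{eq:Phimass} and Lemma~\ref{lem:mono}, $P(t)\ge\Phi(t)\ge\Phi(t_0)$ for $t\ge t_0$. Inequality \eqref{eq:riccati} shows that the positive function $Y=J/P^4$ satisfies
\[
Y'\ge(1-s)P^4Y^2\ge(1-s)\Phi(t_0)^4Y^2\qquad(t\ge t_0).
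\]
Such a function cannot remain finite for all time. Hence $T^*<\infty$.
\end{proof}

\subsection{Compactly supported momentum and rapidly decaying velocity}
\begin{proof}[Proof of Theorem~\ref{thm:compact}]
The zero solution is global. If $m_0\not\equiv0$ has compact support, Theorem~\ref{thm:edge} gives $T^*<\infty$.

Now let $u_0\not\equiv0$ satisfy \eqref{eq:decay}, and suppose that $T^*=\infty$. After a reflection, $\int m_0\,dx\ge0$. We claim that $M_0(x)=\int_x^\infty m_0\,dy$ is nonnegative. This is clear if $m_0\ge0$ on $(x,\infty)$. Otherwise Theorem~\ref{thm:sign} gives $m_0\le0$ on $(-\infty,x]$, and so $M_0(x)\ge\int m_0\,dy\ge0$.

Since $M_0\not\equiv0$, there is $\rho>0$ with $\int_{-\rho}^\rho M_0\,dx>0$. For $x>\rho$,
\[
\int_x^\infty u_0\dd y=(G*M_0)(x)\ge G(x+\rho)\int_{-\rho}^\rho M_0\dd y .
\]
By \eqref{eq:G}, the right side is asymptotic to a positive multiple of $x^{s-1}e^{-x}$. By \eqref{eq:decay}, the left side is $o(x^{s-1}e^{-x})$. This contradiction completes the proof.
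\end{proof}

\begin{thebibliography}{99}
\bibitem{BEK} M. Bauer, J. Escher and B. Kolev, Local and global well-posedness of the fractional order EPDiff equation on $\R^d$, \emph{J. Differential Equations} 258 (2015), 2010--2053.
\bibitem{BHPV} M. Bauer, K. Habermann, S. C. Preston and J. Valletta, Breakdown of smooth solutions to the subcritical, fractional EPDiff equation, arXiv:2612.06552.
\bibitem{BKP} M. Bauer, B. Kolev and S. C. Preston, Geometric investigations of a vorticity model equation, \emph{J. Differential Equations} 260 (2016), 478--516.
\bibitem{BPV} M. Bauer, S. C. Preston and J. Valletta, Liouville comparison theory for breakdown of Euler--Arnold equations, \emph{J. Differential Equations} 407 (2024), 392--431.
\bibitem{B12} L. Brandolese, Breakdown for the Camassa--Holm equation using decay criteria and persistence in weighted spaces, \emph{Int. Math. Res. Not.} (2012), 5161--5181.
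\bibitem{B14} L. Brandolese, Local-in-space criteria for blowup in shallow water and dispersive rod equations, \emph{Comm. Math. Phys.} 330 (2014), 401--414.
\bibitem{BC} L. Brandolese and M. F. Cortez, On permanent and breaking waves in hyperelastic rods and rings, \emph{J. Funct. Anal.} 266 (2014), 6954--6987.
\bibitem{CH} R. Camassa and D. D. Holm, An integrable shallow water equation with peaked solitons, \emph{Phys. Rev. Lett.} 71 (1993), 1661--1664.
\bibitem{CC} A. Castro and D. C\'ordoba, Infinite energy solutions of the surface quasi-geostrophic equation, \emph{Adv. Math.} 225 (2010), 1820--1829.
\bibitem{C00} A. Constantin, Existence of permanent and breaking waves for a shallow water equation: a geometric approach, \emph{Ann. Inst. Fourier} 50 (2000), 321--362.
\bibitem{CE} A. Constantin and J. Escher, Wave breaking for nonlinear nonlocal shallow water equations, \emph{Acta Math.} 181 (1998), 229--243.
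\bibitem{LLY} S. Liu, Z. Luo and Z. Yin, A momentum criterion for wave breaking in the Camassa--Holm equation with linear dispersion, arXiv:2611.41245.
\bibitem{LYY} Z. Luo, W. Ye and Z. Yin, A complete characterization of wave breaking for the Camassa--Holm equation, arXiv:2612.09972.
\bibitem{Ma} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, New York, 1984.
\bibitem{M98} H. P. McKean, Breakdown of a shallow water equation, \emph{Asian J. Math.} 2 (1998), 867--874.
\bibitem{M04} H. P. McKean, Breakdown of the Camassa--Holm equation, \emph{Comm. Pure Appl. Math.} 57 (2004), 416--418.
\bibitem{PW} S. C. Preston and P. Washabaugh, Euler--Arnold equations and Teichm\"uller theory, \emph{Differential Geom. Appl.} 59 (2018), 1--11.
\bibitem{R} F. Riesz, Sur un th\'eor\`eme de maximum de MM. Hardy et Littlewood, \emph{J. London Math. Soc.} 7 (1932), 10--13.
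\bibitem{YY} W. Ye and Z. Yin, Well-posedness and global solutions to the higher order Camassa--Holm equations with fractional inertia operator in Besov space, arXiv:2109.00948.
\end{thebibliography}
\end{document}
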